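\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\conv}{conv}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title[Inversive distance circle packing via Voronoi areas]
{The existence of inversive distance circle packing via areas of Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhu and of Bobenko and Lutz that each discrete conformal class of inversive distance circle packings realizes every curvature allowed by the Gauss--Bonnet formula, uniquely up to scaling. Such a class is a hyperbolic surface with geodesic boundary. We show that the cone angles of a packing are the areas of the weighted Voronoi cells of the boundary components of this surface. The theorem then says that one can choose weights giving the cells prescribed areas, which is an elementary convex minimization.
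\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

An \emph{inversive distance circle packing} is a closed polyhedral surface with pairwise disjoint disks of radii $r_1,\dots,r_n>0$ about its vertices $v_1,\dots,v_n$. Take a weighted Delaunay triangulation and replace each triangle by a right-angled hyperbolic hexagon, so that an edge of inversive distance $I$ becomes a side of length $\operatorname{arccosh}I$. The hexagons form a hyperbolic surface $(\Sigma,d)$ with one boundary geodesic $\gamma_i$ for each vertex. Two packings are \emph{discrete conformal} when they give the same hyperbolic metric up to isotopy. We reprove the main theorem of \cite{Zhu23}, which was also obtained in \cite{BL23}.

\begin{thm}\label{intro_main}
Let $\bar K_1,\dots,\bar K_n<2\pi$ satisfy the Gauss--Bonnet formula. Every discrete conformal class contains a packing with curvatures $\bar K_i$, and any two such packings differ by a scaling.
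\end{thm}

The precise statement is Theorem \ref{main}. Our proof rests on one identity, proved in Section \ref{sec:bij}: the cone angle of the packing at $v_i$ is the hyperbolic area of the cell
\begin{equation}\label{cell}
    W_i=\{\,x\in\Sigma \mid r_i\sinh d(x,\gamma_i)\le r_j\sinh d(x,\gamma_j)\text{ for all }j\,\}.
\end{equation}
No triangulation appears in \eqref{cell}, so we never have to follow how the triangulation changes with the radii.

\subsection{Related work}

Inversive distance circle packings go back to Bowers and Stephenson \cite{BS04}. On a fixed triangulation their rigidity is due to Guo \cite{Guo11} and Luo \cite{Luo11}. Gu, Luo, Sun and Wu \cite{GLSW18} obtained existence for vertex scaling by letting the Delaunay triangulation vary; see also \cite{Spr20}.

Zhu \cite{Zhu19,Zhu23} proves Theorem \ref{intro_main} along these lines. He glues charts into a $C^1$ diffeomorphism, using a generalized Ptolemy equation and computer algebra, and then studies degenerating sequences. Bobenko and Lutz \cite{BL23}, who also allow zero radii, maximize a concave $C^2$ functional built from volumes of hyperideal tetrahedra. Both proofs use the Jacobian of the angles of a triangle, and the theorem that only finitely many weighted Delaunay triangulations occur in a conformal class \cite{Zhu19,Lut23}.

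The tools used here have earlier sources. The cells \eqref{cell} appear in \cite{Zhu19,Zhu23,Lut23}, and for cusps in \cite{BE88}. The polygons of Section \ref{sec:bij} are the faces of the convex hull in Minkowski space of Epstein and Penner \cite{EP88,Pen87}, extended to geodesic boundary by Ushijima \cite{Ush99} and Lutz \cite{Lut23}. For cusps, the flat metric on this hull was considered by Penner (see \cite{Bru20}), and lifts of packings to Minkowski space occur in \cite{BL23}. The flip argument and the piecewise quadratic function of Section \ref{sec:euc} follow \cite{ILTC01,BS07,Gli08,BI08}. The passage from a local to a global condition in Lemma \ref{empty} is Delaunay's classical argument.

Prescribing the areas of the Gauss images of vertices that lie on given rays is Alexandrov's problem \cite{Ale42}. Oliker \cite{Oli07} solved it by optimal transport. Its Minkowski version over closed hyperbolic surfaces was treated by Iskhakov \cite{Isk00} and Bertrand \cite{Ber14}. The functional of Section \ref{sec:proof} is the usual one of semi-discrete optimal transport \cite{AHA98,GLSY13}. What we add is the observation that Theorem \ref{intro_main} is a problem of this kind, with vertices on spacelike rays. We have not found this reduction in the literature.

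\subsection{Contribution and organization of the paper}

The proof needs no Ptolemy equation, no derivative of an angle, no three-dimensional volume, no finiteness theorem for the triangulations in a class, and no analysis of degenerations. We use no result of \cite{Zhu19,Zhu23,BL23,Lut23}, and we also prove that discrete conformal equivalence is well defined. Besides elementary hyperbolic geometry and the Gauss--Bonnet formula, we quote only the two standard facts stated in Theorems \ref{finite} and \ref{hex}. The smoothness statements of \cite{Zhu23} are not needed and are not reproved.

Section \ref{sec:pre} fixes notation. Section \ref{sec:del} treats the weighted Delaunay condition, first on the flat surface and then on $\Sigma$. Section \ref{sec:bij} recovers the packing from $(\Sigma,d)$ and the radii, and proves the area identity. Section \ref{sec:proof} proves the main theorem and deduces the convergence of the discrete Ricci flow.

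\section{Preliminaries and notation}\label{sec:pre}

\subsection{Triangulation}

Let $S$ be a closed connected oriented surface, and let $V=\{v_1,\dots,v_n\}\subset S$ be non-empty with $\chi(S\setminus V)<0$. A \emph{triangulation} $\T$ has vertex set $V$ and is taken up to isotopy fixing $V$. Loops, multiple edges and self-glued faces are allowed. Its edge set is $E(\T)$. The \emph{hinge} of an edge is the pair of triangles on its two sides, unfolded along that edge.

A \emph{piecewise flat metric} $d_f$ is obtained by gluing Euclidean triangles along a triangulation. If $\varphi_i$ is the cone angle at $v_i$, the \emph{discrete curvature} there is $K_i=2\pi-\varphi_i$. A \emph{saddle connection} is a straight path between two vertices, possibly equal, with no vertex in its interior.

\begin{thm}[\cite{ILTC01,BS07}]\label{finite}
A piecewise flat metric has only finitely many saddle connections shorter than a given bound.
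\end{thm}

\subsection{Teichm\"uller space}

Remove a small open disk about each $v_i$. This leaves a compact surface $\Sigma$ with boundary curves $\gamma_1,\dots,\gamma_n$. Let $Teich(\Sigma)$ be the set of isotopy classes $[d]$ of hyperbolic metrics on $\Sigma$ with geodesic boundary. Each has area $2\pi(n-\chi(S))$. A triangulation of $(S,V)$ restricts to a system of arcs on $\Sigma$.

\begin{thm}[\cite{Ush99,Luo07}]\label{hex}
For any $\T$ and $d$, the arcs of $\T$ are isotopic to unique geodesic arcs orthogonal to $\partial\Sigma$. These are disjoint and cut $\Sigma$ into right-angled hexagons. Let $\bI(\T,d)$ be the list of hyperbolic cosines of their lengths. Then $[d]\mapsto\bI(\T,d)$ is a bijection $Teich(\Sigma)\to\R_{>1}^{E(\T)}$.
\end{thm}

\subsection{Inversive distance circle packing}

A \emph{packing} is a pair $([d_f],\br)$, where $[d_f]$ is the isotopy class of a piecewise flat metric, $\br\in\R_{>0}^V$, and every saddle connection from $v_i$ to $v_j$ is longer than $r_i+r_j$. Equivalently, the closed disks of radii $r_i$ about the $v_i$ are embedded cones and are pairwise disjoint. As in \cite{Zhu23}, the set of packings is written $\widetilde{Teich}_f(S,V)$.

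The \emph{inversive distance} $I_{ij}$ of an edge of length $l_{ij}$ from $v_i$ to $v_j$ is defined by
\begin{equation}\label{length}
    l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j .
\end{equation}
Thus $I_{ij}>1$ means $l_{ij}>r_i+r_j$. Conversely, a triple $(\T,\bI,\br)$ with $\bI\in\R_{>1}^{E(\T)}$ and $\br\in\R_{>0}^V$ defines lengths by \eqref{length}. If they satisfy the strict triangle inequalities, it defines a piecewise flat metric.

For a face $\sigma$ placed in the plane, let $O_\sigma$ be the point at which $|O_\sigma-v_i|^2-r_i^2$ has the same value for all three corners. It is the center of the orthogonal circle. Let $h_{e,\sigma}$ be the signed distance from the line of a side $e$ to $O_\sigma$, positive towards $\sigma$.

\begin{defn}
The triple $(\T,\bI,\br)$ is \emph{weighted Delaunay} if the strict triangle inequalities hold and
\begin{equation}\label{del}
    h_{e,\sigma}+h_{e,\sigma'}\ge0
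\end{equation}
for every edge $e$, where $\sigma,\sigma'$ form the hinge of $e$. We then call $\T$ a weighted Delaunay triangulation of the resulting metric and radii. An edge is \emph{strict} if \eqref{del} is strict.
\end{defn}

This is the usual local form of the weighted Delaunay condition \cite{Gli08,Zhu23}.

\section{Weighted Delaunay condition}\label{sec:del}

\subsection{Euclidean case}\label{sec:euc}

The two lemmas here serve only to match packings with weighted Delaunay triples.

Let $(\T,\bI,\br)$ satisfy the strict triangle inequalities. On each face $\sigma$ put $F(p)=\text{const}-|p-O_\sigma|^2$, with the constant chosen so that $F(v_i)=-r_i^2$ at the corners. On an edge of length $l$ from $v_i$ to $v_j$, with arc length $t$,
\begin{equation}\label{Fedge}
    F=-r_i^2+\frac{l^2+r_i^2-r_j^2}{l}\,t-t^2 .
\end{equation}
So the pieces form a continuous function $F=F_\T$ on $S$. It has two properties.

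\begin{enumerate}
\item[(a)] On the hinge of $e$, the function $F+|p|^2$ is affine on each triangle. Its crease along $e$ is convex, absent or concave according as $h_{e,\sigma}+h_{e,\sigma'}$ is positive, zero or negative. Indeed, the derivative of $F$ along the inner unit normal of $\sigma$ at $e$ is $2h_{e,\sigma}$.
\item[(b)] The derivative of $F$ at $v_i$ in any unit direction exceeds $2r_i$. For the direction of an edge this follows from \eqref{Fedge} and $l-r_i>r_j$. Any other unit vector in a corner is a positive combination of the two unit edge directions, with coefficient sum at least $1$.
\end{enumerate}

\begin{lem}\label{disjoint}
A weighted Delaunay triple $(\T,\bI,\br)$ defines a packing. Each strict edge of $\T$ is an edge of every weighted Delaunay triangulation of this packing.
\end{lem}

\begin{proof}
By (a), $F+t^2$ is convex along every straight path with arc length $t$. For a saddle connection of length $L$ from $v_i$ to $v_j$, convexity and (b) give $L^2-r_j^2+r_i^2>2r_iL$. Adding the same inequality for the reversed path gives $L>r_i+r_j$.

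Let $\T'$ be another weighted Delaunay triangulation. On each face of $\T'$ the function $F_\T-F_{\T'}$ is convex and vanishes at the corners. So $F_\T\le F_{\T'}$, and by symmetry $F_\T=F_{\T'}$. This function is smooth inside the faces of $\T'$ and has a crease along each strict edge of $\T$. Hence such an edge is an edge of $\T'$.
\end{proof}

\begin{lem}\label{flip}
Every packing has a weighted Delaunay triangulation.
\end{lem}

\begin{proof}
Start with any geodesic triangulation. Place the hinge of an edge $e$ with one end of $e$ at the origin, $e$ on the positive first axis, and $\sigma$ above it. Then $O_\sigma=(s,h)$ and $O_{\sigma'}=(s,-h')$, where $h=h_{e,\sigma}$, $h'=h_{e,\sigma'}$, and $s>0$ by \eqref{Fedge}. Let $\alpha,\beta$ be the angles of $\sigma,\sigma'$ at the origin. By (b), $s\cos\alpha+h\sin\alpha>0$ and $s\cos\beta+h'\sin\beta>0$. Thus
\[
    h+h'>-s(\cot\alpha+\cot\beta),
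\]
and the right side is non-negative if $\alpha+\beta\ge\pi$. If $\sigma$ and $\sigma'$ are the same face, put the origin at the apex about which this face is folded. Then $O_\sigma$ lies on the bisector, so $h=h'>0$.

So if $e$ violates \eqref{del}, its hinge is a strictly convex quadrilateral made of two different faces, and we can replace $e$ by the other diagonal. By (a), $F+|p|^2$ was concave on this quadrilateral, with a crease along $e$. The flip therefore changes $F$ and increases it nowhere, so no triangulation recurs under repeated flips. At the midpoint of an edge, $F=l^2/4-(r_i^2+r_j^2)/2$. Hence the edge lengths stay bounded, and the flips terminate by Theorem \ref{finite}.
\end{proof}

\subsection{Hyperbolic case}

Fix a hyperbolic metric $d$ on $\Sigma$ and $\br\in\R_{>0}^V$. Give $\R^3$ the form $\ip xy=-x_0y_0+x_1y_1+x_2y_2$, and let $\HH^2=\{\ip xx=-1,\ x_0>0\}$. The universal cover $\tilde\Sigma\subset\HH^2$ is a convex region. It is bounded by a locally finite family of lines $\tilde\gamma_a$, any two at positive distance. Let $n_a$ be the outward unit normal of $\tilde\gamma_a$, let $r_a=r_i$ if $\tilde\gamma_a$ covers $\gamma_i$, and put
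\[
    w_a=r_an_a .
\]
Deck transformations are linear isometries that permute the $w_a$. We have $\tilde\Sigma=\{x\in\HH^2\mid\ip x{w_a}\le0\text{ for all }a\}$. For $x\in\tilde\Sigma$ and $a\ne b$,
\begin{equation}\label{gram}
    -\ip x{w_a}=r_a\sinh d(x,\tilde\gamma_a),\qquad
    -\ip{w_a}{w_b}=r_ar_b\cosh d(\tilde\gamma_a,\tilde\gamma_b).
\end{equation}
Therefore
\begin{equation}\label{chord}
    \ip{w_a-w_b}{w_a-w_b}=r_a^2+r_b^2+2r_ar_b\cosh d(\tilde\gamma_a,\tilde\gamma_b).
\end{equation}
This is \eqref{length}: \emph{the edge lengths of $(\T,\bI(\T,d),\br)$ are the Minkowski distances between the points $w_a$.}

We use three elementary facts. Write $[ab]$ for the common perpendicular of $\tilde\gamma_a$ and $\tilde\gamma_b$.
\begin{enumerate}
\item[(i)] Each point of $[ab]$ is a positive combination of $n_a$ and $n_b$, and the midpoint is a positive multiple of $n_a+n_b$. To see this, choose coordinates with $n_a,n_b=(\sinh t,\pm\cosh t,0)$, $t>0$.
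\item[(ii)] Let $m\ne0$ be orthogonal to $w_a,w_b$, and let $q\ne a,b$. Then $\ip m{w_q}$ is non-zero and has the sign that $\ip m\cdot$ has on $\tilde\gamma_q$. Indeed, $[aq]$ and $[ab]$ lie on distinct perpendiculars to $\tilde\gamma_a$, so $\ip m\cdot$ does not vanish on $[aq]$. Now evaluate at its midpoint.
\item[(iii)] No $w_a$ is a convex combination of the others, since $\ip{w_a}\cdot$ is positive at $w_a$ and negative at the others.
\end{enumerate}

On $\tilde\Sigma$ define
\[
    \phi(x)=\min_a\bigl(-\ip x{w_a}\bigr),\qquad
    \tilde W_a=\{\,x\in\tilde\Sigma\mid-\ip x{w_a}=\phi(x)\,\}.
\]
By \eqref{gram}, the cells $\tilde W_a$ with $\tilde\gamma_a$ over $\gamma_i$ make up the preimage of the cell $W_i$ in \eqref{cell}. We straighten triangulations by Theorem \ref{hex}, and name a lifted hexagon $abc$ after the three boundary lines it meets.

\begin{lem}\label{empty}
The triple $(\T,\bI(\T,d),\br)$ is weighted Delaunay if and only if, for every lifted face $\sigma=abc$, the cells $\tilde W_a,\tilde W_b,\tilde W_c$ have a common point $x_\sigma$. In that case, an edge between faces with $x_\sigma\ne x_{\sigma'}$ is strict.
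\end{lem}

\begin{proof}
\emph{One face.} Suppose $\sigma=abc$ satisfies the strict triangle inequalities. By \eqref{chord}, $w_aw_bw_c$ is a copy of the Euclidean face and spans a spacelike affine plane. Write this plane as $-\ip{x_\sigma}\cdot=\rho_\sigma$ with $x_\sigma\in\HH^2$. By (i), a positive combination of $w_a,w_b$ lies in $\HH^2$, so $\rho_\sigma>0$. The point $\rho_\sigma x_\sigma$ lies in the plane, at squared distance $r_a^2+\rho_\sigma^2$ from $w_a$, and likewise for $b,c$. So it is $O_\sigma$. Put $\xi_\sigma=x_\sigma/\rho_\sigma$, so that $-\ip{\xi_\sigma}\cdot=1$ on the plane.

\emph{One edge.} Let $\sigma=abc$ and $\sigma'=abc'$ be two such faces, adjacent along $e=ab$. By (ii) there is a unit vector $m\perp w_a,w_b$ with $\ip m{w_c}>0>\ip m{w_{c'}}$. Let $z\in\HH^2$ be the vector in the span of $w_a,w_b$ orthogonal to $w_a-w_b$. Put $\eta=-\ip z{w_a}=-\ip z{w_b}$, which is positive by (i). Since $x_\sigma\perp w_a-w_b$, there is $\tau\in\R$ with
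\[
    x_\sigma=z\cosh\tau+m\sinh\tau,\qquad\rho_\sigma=\eta\cosh\tau .
\]
The inner unit normal of the triangle $w_aw_bw_c$ along $e$ is $\nu=z\sinh\tau+m\cosh\tau$. Hence $h_{e,\sigma}=\ip{\rho_\sigma x_\sigma-w_a}\nu=\eta\sinh\tau$. The same holds for $\sigma'$, with $-m$ and some $\tau'$. Thus
\[
    h_{e,\sigma}+h_{e,\sigma'}=\eta(\sinh\tau+\sinh\tau'),\qquad
    \xi_\sigma-\xi_{\sigma'}=\frac{\tanh\tau+\tanh\tau'}{\eta}\,m .
\]
Both sums have the sign of $\tau+\tau'$, so
\begin{equation}\label{tilt}
    \xi_\sigma-\xi_{\sigma'}=\lambda m,\quad\text{where $\lambda$ has the sign of $h_{e,\sigma}+h_{e,\sigma'}$.}
\end{equation}

\emph{Only if.} Fix a face $\sigma$ and an index $q$. Take a shortest chain of adjacent hexagons $\sigma=\sigma_0,\dots,\sigma_k$ such that $\sigma_k$ meets $\tilde\gamma_q$. The edge between $\sigma_j$ and $\sigma_{j+1}$ separates $\tilde\Sigma$, is crossed only once, and does not end on $\tilde\gamma_q$. So $\tilde\gamma_q$ lies on the side of $\sigma_{j+1}$. By (ii) and \eqref{tilt}, $\ip{\xi_{\sigma_j}-\xi_{\sigma_{j+1}}}{w_q}\le0$. Summing over $j$,
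\[
    -\ip{\xi_\sigma}{w_q}\ge-\ip{\xi_{\sigma_k}}{w_q}=1 .
\]
Thus $-\ip{x_\sigma}{w_q}\ge\rho_\sigma>0$ for all $q$, with equality at the corners of $\sigma$. So $x_\sigma$ lies in $\tilde\Sigma$ and in the three cells.

\emph{If.} Let $x\in\tilde W_a\cap\tilde W_b\cap\tilde W_c$. Then $w_a,w_b,w_c$ lie in the spacelike plane $-\ip x\cdot=\phi(x)$, and they are not collinear by (iii). So the strict triangle inequalities hold, $x=x_\sigma$, and $\phi(x)=\rho_\sigma$. For a neighbor $\sigma'=abc'$ we get $1\le-\ip{\xi_\sigma}{w_{c'}}=1-\lambda\ip m{w_{c'}}$. Hence $\lambda\ge0$, which is \eqref{del}.

Finally, $x_\sigma\ne x_{\sigma'}$ forces $\lambda\ne0$ in \eqref{tilt}.
\end{proof}

\section{Bijection between Teichm\"uller spaces}\label{sec:bij}

\subsection{Cell decomposition}

Keep $d$ and $\br$ fixed. The function $\phi$ is invariant under deck transformations, hence bounded. So near any point only finitely many indices can attain the minimum. The cell $\tilde W_a$ is cut out of $\tilde\Sigma$ by the half-planes $\ip x{w_a-w_b}\ge0$. Thus the cells form a locally finite tiling by convex sets with piecewise geodesic boundary.

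The cell $\tilde W_a$ contains a neighborhood of $\tilde\gamma_a$ in $\tilde\Sigma$, misses the other boundary lines, and stays at bounded distance from $\tilde\gamma_a$. By convexity it is a strip between $\tilde\gamma_a$ and a polygonal line. The sides of this line are compact, since each stays at bounded distance from two ultraparallel lines. The quotient of $\tilde W_a$ by the cyclic stabilizer of $\tilde\gamma_a$ is a compact annulus $N_i$. It maps onto $W_i$, injectively away from its polygonal boundary.

The polygonal boundaries therefore project to a finite graph that cuts $S$ into $n$ disks, each containing one point of $V$. Let $\D=\D(d,\br)$ be the dual cell decomposition of $S$. Its vertex set is $V$.

Let $x\in\tilde\Sigma$ lie in at least three cells, and put
\[
    P_x=\conv\{\,w_a\mid x\in\tilde W_a\,\}.
\]
This is a convex polygon in the Euclidean plane $-\ip x\cdot=\phi(x)$, which is parallel to $T_x\HH^2=x^\perp$. By (iii), each of these $w_a$ is a vertex of $P_x$. A short geodesic from $x$ in the direction $y\in x^\perp$ lies in $\tilde W_a$ exactly when $\ip y{w_a-w_b}\ge0$ for all vertices $w_b$ of $P_x$. In other words,
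\begin{equation}\label{normal}
    \text{the tangent cone of $\tilde W_a$ at $x$ is the outer normal cone of $P_x$ at $w_a$.}
\end{equation}

So these points $x$ are exactly the corners of the cells. The cells around $x$ occur in the cyclic order of the vertices of $P_x$, and the face of $\D$ dual to $x$ is combinatorially $P_x$. Give this face the Euclidean metric of $P_x$, which does not depend on the lift $x$. The polygons at the two ends of an edge $\tilde W_a\cap\tilde W_b$ share the side $w_aw_b$. Hence the faces glue to a piecewise flat metric $d_\br$ on $(S,V)$.

\begin{prop}\label{angle}
The cone angle of $d_\br$ at $v_i$ equals $\area(W_i)$.
\end{prop}

\begin{proof}
The corners of $\D$ at $v_i$ correspond to the corners of the annulus $N_i$. By \eqref{normal}, the angle of $P_x$ at $w_a$ is the exterior angle of $\tilde W_a$ at $x$. So the cone angle is the sum of the exterior angles of $N_i$. This annulus has curvature $-1$, Euler characteristic $0$ and piecewise geodesic boundary. By the Gauss--Bonnet formula, the sum is its area.
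\end{proof}

Say that $\T$ \emph{refines} $\D$ if it is obtained by cutting the faces of $\D$ along diagonals. Such triangulations exist, since each face has at least three sides.

\begin{prop}\label{refine}
The triple $(\T,\bI(\T,d),\br)$ is weighted Delaunay if and only if $\T$ refines $\D$. In that case it defines the metric $[d_\br]$, and the edges of $\D$ are strict.
\end{prop}

\begin{proof}
Suppose $\T$ refines $\D$. Each lifted face has its corners among the vertices of some $P_x$, so Lemma \ref{empty} shows that the triple is weighted Delaunay. An edge of $\D$ separates faces with different $x$, so it is strict. By \eqref{chord} the Euclidean faces are the triangles into which the diagonals cut the $P_x$, so the metric is $d_\br$.

Conversely, suppose the triple is weighted Delaunay. Let $ab$ be a lifted edge of $\D$, and choose a point $x$ that lies in $\tilde W_a$, in $\tilde W_b$, and in no other cell. Assume $[ab]$ is not a lifted edge of $\T$. The only common perpendiculars within one hexagon are its three edges, so $[ab]$ meets another lifted edge $[cc']$ at some point $y$. By (i) there are $\alpha,\beta>0$ such that $\alpha y$ is interior to the segment $w_aw_b$ and $\beta y$ is interior to the segment $w_cw_{c'}$. Then
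\[
    -\ip x{\alpha y}=\phi(x)<-\ip x{\beta y},
\]
so $\alpha<\beta$. By Lemma \ref{empty} there is a point $x'\in\tilde W_c\cap\tilde W_{c'}$, and
\[
    -\ip{x'}{\beta y}=\phi(x')\le-\ip{x'}{\alpha y},
\]
so $\beta\le\alpha$. This contradiction shows that $\T$ contains every edge of $\D$.
\end{proof}

\subsection{The bijection}

Given a packing $([d_f],\br)$, choose a weighted Delaunay triangulation $\T$ by Lemma \ref{flip}, and let $\bI$ be its inversive distances. By Theorem \ref{hex} there is a unique $[d]$ with $\bI(\T,d)=\bI$. Put
\[
    \mathbf A([d_f],\br)=([d],\br).
\]
This is the map $\mathbf A$ of \cite{Zhu23}.

\begin{thm}\label{bij}
The map $\mathbf A\colon\widetilde{Teich}_f(S,V)\to Teich(\Sigma)\times\R_{>0}^V$ is well defined and bijective, with inverse $([d],\br)\mapsto([d_\br],\br)$.
\end{thm}

\begin{proof}
Take $\T$ and $d$ as above. By Proposition \ref{refine}, $[d_f]=[d_\br]$, and the edges of $\D(d,\br)$ are strict edges of $\T$. By Lemma \ref{disjoint}, any other weighted Delaunay triangulation $\T'$ contains them. So the edges of $\T'$ are sides and diagonals of the polygons $P_x$, and by \eqref{chord} their inversive distances are $\bI(\T',d)$. Thus $\T'$ gives the same $[d]$, and $\mathbf A$ is well defined. It is injective because $[d_f]=[d_\br]$.

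Given any $([d],\br)$, let $\T$ refine $\D(d,\br)$. By Proposition \ref{refine} and Lemma \ref{disjoint}, $([d_\br],\br)$ is a packing with weighted Delaunay triangulation $\T$ and inversive distances $\bI(\T,d)$. So $\mathbf A$ sends it to $([d],\br)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Discrete conformal equivalence}

\begin{defn}
Two packings are \emph{discrete conformal equivalent} if their images under $\mathbf A$ have the same component in $Teich(\Sigma)$.
\end{defn}

\begin{thm}\label{main}
Let $([d_f],\br)\in\widetilde{Teich}_f(S,V)$, and let $\bar K_1,\dots,\bar K_n\in(-\infty,2\pi)$ satisfy $\sum_i\bar K_i=2\pi\chi(S)$. Then some packing $([d_f'],\br')$ discrete conformal equivalent to $([d_f],\br)$ has curvature $\bar K_i$ at each $v_i$. It is unique up to multiplying $d_f'$ and $\br'$ by a common positive constant.
\end{thm}

\subsection{Variational principle}

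Let $[d]$ be the first component of $\mathbf A([d_f],\br)$. By Theorem \ref{bij}, the conformal class consists of the packings $([d_{\br'}],\br')$ with $r_i'=e^{u_i}$ and $\bu\in\R^n$ arbitrary. Adding a constant to $\bu$ multiplies all the $w_a$ by a common factor, so it scales the packing.

On the interior of $\Sigma$ put
\[
    c_i(x)=\log\sinh d(x,\gamma_i).
\]
This function is continuous. It is also integrable for the area measure $\mu$, since its only singularity is logarithmic, along $\gamma_i$. The cell $W_i(\bu)$ is the set where $u_i+c_i$ is smallest among all $u_j+c_j$. Distinct cells overlap only in a finite graph. By Proposition \ref{angle},
\[
    K_i(\bu)=2\pi-\area W_i(\bu).
\]
The target angles $\bar\varphi_i=2\pi-\bar K_i$ are positive, and $\sum_i\bar\varphi_i=2\pi(n-\chi(S))=\area(\Sigma)$.

\begin{proof}[Proof of Theorem \ref{main}]
We must show that the equations $\area W_i(\bu)=\bar\varphi_i$ have a solution, and that it is unique up to adding a constant.

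\emph{Existence.} Define
\begin{equation}\label{energy}
    \E(\bu)=\sum_i\bar\varphi_iu_i-\int_\Sigma\min_i\,(u_i+c_i)\,d\mu .
\end{equation}
This function is convex, and it does not change when a constant is added to $\bu$. The integrand is $1$-Lipschitz in $u_i$. Off the overlaps of the cells, its $u_i$-derivative is locally constant in $\bu$ and equals the indicator function of $W_i(\bu)$. By dominated convergence, $\E$ is $C^1$ and
\begin{equation}\label{grad}
    \frac{\partial\E}{\partial u_i}=\bar\varphi_i-\area W_i(\bu)=K_i(\bu)-\bar K_i .
\end{equation}
Normalize $\bu$ by $\min_iu_i=0$. Then $\min_i(u_i+c_i)\le\max_ic_i$, so
\[
    \E(\bu)\ge\sum_i\bar\varphi_iu_i-\int_\Sigma\max_ic_i\,d\mu .
\]
As all $\bar\varphi_i>0$, the right side tends to $+\infty$ with $\max_iu_i$. Hence $\E$ attains its minimum, and by \eqref{grad} a minimum point is a solution.

\emph{Uniqueness.} Suppose $\bu'-\bu$ is not constant. After adding a constant to $\bu'$, there are a non-empty proper subset $J\subset\{1,\dots,n\}$ and $\delta>0$ such that $u_i'=u_i$ for $i\in J$ and $u_j'\ge u_j+\delta$ for $j\notin J$. Put
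\[
    g=\min_{i\in J}(u_i+c_i)-\min_{j\notin J}(u_j+c_j).
\]
In the interior of $\Sigma$,
\[
    \bigcup_{i\in J}W_i(\bu)=\{g\le0\},\qquad\bigcup_{i\in J}W_i(\bu')\supset\{g\le\delta\}.
\]
The function $g$ is continuous on this connected set. It tends to $-\infty$ at $\gamma_i$ for $i\in J$, and to $+\infty$ at the other boundary curves. So the open set $\{0<g<\delta\}$ is non-empty and has positive area. Therefore
\[
    \sum_{i\in J}\area W_i(\bu')>\sum_{i\in J}\area W_i(\bu),
\]
and $\bu,\bu'$ cannot both be solutions.
\end{proof}

\subsection{Discrete Ricci flow}

By \eqref{grad}, the function \eqref{energy} is the normalized Ricci potential. This also gives the convergence theorem of \cite{Zhu23}.

\begin{thm}
For any initial radii, the flow $dr_i/dt=-(K_i-\bar K_i)r_i$ in a discrete conformal class has a unique solution on $[0,\infty)$. The radii converge to those of a packing with curvatures $\bar K_i$.
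\end{thm}

\begin{proof}
In the variables $u_i=\log r_i$ the flow is $d\bu/dt=-\nabla\E(\bu)$. This vector field is continuous and bounded, so a solution exists for all $t\ge0$. By convexity the distance between two solutions does not increase, which gives uniqueness.

The sum $\sum_iu_i$ is constant along the flow. Let $\bu^*$ be the unique minimum point of $\E$ with this sum. By convexity,
\[
    \frac{d}{dt}\,\frac12|\bu-\bu^*|^2=-\nabla\E(\bu)\cdot(\bu-\bu^*)\le-\bigl(\E(\bu)-\E(\bu^*)\bigr)\le0 .
\]
So $\bu(t)$ is bounded and $\E(\bu(t))-\E(\bu^*)$ is integrable on $[0,\infty)$. Hence $\bu(t)$ converges along some sequence $t\to\infty$ to a minimum point, which must be $\bu^*$. Since $|\bu(t)-\bu^*|$ does not increase, $\bu(t)\to\bu^*$.
\end{proof}

\end{document}
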